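# A short proof that Galois extensions of braided categories are braided crossed

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathcal C$ be a braided tensor category containing $\mathcal S\simeq\operatorname{Rep}G$, with $G$ finite. Müger proved that the Galois extension $\mathcal C\rtimes\mathcal S$ is a braided crossed $G$-category and determined which degrees occur in it. We give a self-contained proof of both results. We define the degree of a *morphism* by the naturality equation that a crossed braiding must satisfy. One comparison of coefficients in the regular representation then yields the grading and the braiding together. The construction uses no traces, duals, simple objects or relative tensor products.

## 1. Introduction

### Statements

Let $k$ be a field and $G$ a finite group with neutral element $e$. Let $\mathcal C$ be an additive $k$-linear strict braided monoidal category with unit $I$. We abbreviate $X\otimes Y$ to $XY$ for objects; juxtaposition of morphisms means composition. The braiding satisfies the hexagon identities

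$$c_{X,YZ}=(1_Y\otimes c_{X,Z})(c_{X,Y}\otimes 1_Z),\qquad c_{XY,Z}=(c_{X,Z}\otimes 1_Y)(1_X\otimes c_{Y,Z}).$$

Let $\mathcal S\subset\mathcal C$ be a full monoidal subcategory with a $k$-linear braided equivalence to the category $\operatorname{Rep}G$ of finite-dimensional representations. We identify the two and suppress the coherence isomorphisms of the equivalence. The category $\mathcal C\rtimes\mathcal S$ and its $G$-action are defined in Section 2.

Following Turaev [T] and Müger [M2], a strict *braided crossed $G$-category* is an additive strict monoidal category $\mathcal D$ with:

- an action $A\mapsto{}^gA$ of $G$ by strict monoidal automorphisms;
- full subcategories $\mathcal D_g$, for $g\in G$, closed under isomorphism;
- isomorphisms $b_{A,B}:AB\to{}^gB\,A$, for $A\in\mathcal D_g$ and $B\in\mathcal D$.

The axioms are as follows.

**(C1)** Every object is a direct sum of objects of the $\mathcal D_g$, and $\operatorname{Hom}(\mathcal D_g,\mathcal D_h)=0$ for $g\ne h$.

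**(C2)** $I\in\mathcal D_e$, $\ \mathcal D_g\otimes\mathcal D_h\subset\mathcal D_{gh}$, and ${}^h\mathcal D_g\subset\mathcal D_{hgh^{-1}}$.

**(C3)** $b_{A',B'}(s\otimes t)=({}^gt\otimes s)\,b_{A,B}$ for $s:A\to A'$ in $\mathcal D_g$ and $t:B\to B'$. Also ${}^h(b_{A,B})=b_{{}^hA,{}^hB}$.

**(C4)** For $A\in\mathcal D_g$, and with $B\in\mathcal D_h$ in the second identity,
$$b_{A,BC}=(1\otimes b_{A,C})(b_{A,B}\otimes 1),\qquad b_{AB,C}=(b_{A,{}^hC}\otimes 1)(1\otimes b_{B,C}).$$

The degree map of [M2] is $\partial A=g$ for nonzero $A\in\mathcal D_g$.

**Theorem 1.** *The category $\mathcal D=\mathcal C\rtimes\mathcal S$, with its canonical $G$-action, is a braided crossed $G$-category.*

Two objects $X,Y$ of $\mathcal C$ *centralize* each other if $c_{Y,X}c_{X,Y}=1$. Let $\mathcal S'$ and $Z_2(\mathcal C)$ be the full subcategories of objects centralizing all of $\mathcal S$ and all of $\mathcal C$, respectively.

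**Theorem 2.** *Suppose also that $\operatorname{char}k=0$ and that $\mathcal C$ is semisimple and rigid with simple unit. Let $N$ be the normal subgroup of elements of $G$ that act trivially on every $V\in\mathcal S\cap Z_2(\mathcal C)$.*

*(a) $\mathcal D_g\neq0$ if and only if $g\in N$. In particular, all degrees occur if and only if $\mathcal S\cap Z_2(\mathcal C)$ consists of multiples of $I$.*

*(b) The inclusion of $\mathcal S'\rtimes\mathcal S$ in $\mathcal D$ is an equivalence onto $\mathcal D_e$.*

Theorem 1 is the main theorem of [M2, §3.2], and Theorem 2 is the description of the spectrum and neutral component in [M2, §3.3]. Müger assumes throughout that $\mathcal C$ is a semisimple ribbon category with simple unit over an algebraically closed field of characteristic zero, so both statements cover his setting. As in [M2], $\mathcal C$ may have infinitely many simple objects.

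### Previous proofs

The extension itself is due to Müger [M1] and, as a category of modules over $\operatorname{Fun}(G)$, to Bruguières [B].

- **Müger [M2]** attaches an endomorphism of the regular representation to each simple object and expresses it as a normalized partial trace. Separate diagrammatic calculations show that it lies in $G$, is covariant, is multiplicative, and governs the naturality of the braiding. The spectrum is found using the Galois correspondence of [M1] and an $S$-matrix criterion.

- **Kirillov [K, §5]** treats modular $\mathcal C$. He shows that simple modules are twisted and then descends the braiding to the relative tensor product.

- **Drinfeld, Gelaki, Nikshych and Ostrik [DGNO, Theorem 4.44]** prove the result for fusion categories, together with a converse. Comparing their proof with an earlier one, they write: "Neither proof is transparent enough."

- **Gelaki, Naidu and Nikshych [GNN, §2.6]** give the shortest argument I know, which is presented as a sketch, for fusion categories. The degree of a simple object comes from Schur's lemma and the identification of $G$ with the tensor automorphisms of the fiber functor. The braiding comes from the Morita duality between an equivariantization and a crossed product.

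- **McRae [Mc]** removes semisimplicity and rigidity of $\mathcal C$. He works in an abelian category with right exact tensor product, with $|G|$ invertible. He builds projections onto twisted summands from the duality of the algebra, and verifies the crossed structure separately in an appendix. **Gainutdinov, Runkel and Wang [GRW]** generalize this approach to separable algebras and crossed modules.

### What is new

The contribution is the proof. In place of constructing a grading and then showing that the braiding is compatible with it, we take the compatibility as the definition of degree and apply it to morphisms. The axioms then follow directly from those of $c$. The one remaining point is that every morphism is uniquely a sum of homogeneous ones. This is Lemma 3, whose proof consists of three displayed formulas.

None of the tools listed above is needed, and no result of the cited papers is used. As a by-product, Theorem 1 holds in every characteristic and does not require $\mathcal C$ to be abelian. We do not treat the converse in [DGNO] or the more general algebras of [Mc, GRW].

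Some ingredients are old. Fact (F3) below is Müger's, and (F1) is standard; both are reproved. Reading off degrees by braiding with representations of $G$ is an idea of [K, M2, GNN], and working with projections instead of simple objects is an idea of [Mc]. Lemma 3 is modelled on the familiar proof that a comodule over a group coalgebra is a graded vector space.

## 2. The category $\mathcal C\rtimes\mathcal S$

Let $\Gamma=k[G]\in\mathcal S$ be the left regular representation, with basis $[x]$, $x\in G$. The $G$-linear maps
$$\Delta[x]=[x]\otimes[x],\qquad \varepsilon[x]=1,\qquad R_g[x]=[xg]$$
make $\Gamma$ a cocommutative coalgebra in $\mathcal C$, with automorphisms $R_g$ satisfying $R_hR_g=R_{gh}$.

Let $\mathcal K$ have the same objects as $\mathcal C$. A morphism $s:X\to X'$ of $\mathcal K$ is given by a morphism $\bar s:\Gamma X\to X'$ of $\mathcal C$, called its *representative*. For $s':X'\to X''$ and $t:Y\to Y'$, put

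$$
\begin{aligned}
\overline{s's}&=\bar s'\,(1_\Gamma\otimes\bar s)(\Delta\otimes1_X),\\
\overline{s\otimes t}&=(\bar s\otimes\bar t)(1_\Gamma\otimes c_{\Gamma,X}\otimes1_Y)(\Delta\otimes1_{XY}),\\
\overline{{}^gs}&=\bar s\,(R_g\otimes1_X).
\end{aligned}\tag{1}
$$

We regard a morphism $f:Z\to Z'$ of $\mathcal C$ as the morphism of $\mathcal K$ represented by $\varepsilon\otimes f$, and call it *constant*. The counit law gives, whenever the composites are defined,

$$
\begin{aligned}
\overline{fs}&=f\bar s,&\qquad \overline{sf}&=\bar s\,(1_\Gamma\otimes f),\\
\overline{s\otimes f}&=\bar s\otimes f,&\qquad \overline{f\otimes s}&=(f\otimes\bar s)(c_{\Gamma,Z}\otimes1_X).
\end{aligned}\tag{2}
$$

For completeness we check that $\mathcal K$ is a strict monoidal category. By (2), the unit laws hold and $\mathcal C\to\mathcal K$ preserves composition and tensor product. Let $\Delta_n:\Gamma\to\Gamma^{\otimes n}$ be the iterated coproduct.

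- Both bracketings of $s''s's$ are represented by $\bar s''(1_\Gamma\otimes\bar s')(1_{\Gamma\Gamma}\otimes\bar s)(\Delta_3\otimes1)$.
- For $u:Z\to Z'$, both bracketings of $s\otimes t\otimes u$ are represented by $(\bar s\otimes\bar t\otimes\bar u)\,\beta\,(\Delta_3\otimes1)$. Here $\beta:\Gamma\Gamma\Gamma XYZ\to\Gamma X\Gamma Y\Gamma Z$ is the shuffle made of two copies of $c_{\Gamma,X}$ and one of $c_{\Gamma,Y}$.
- The morphism $(s's)\otimes(t't)$ is represented by
$$\big(\bar s'(1_\Gamma\otimes\bar s)\otimes\bar t'(1_\Gamma\otimes\bar t)\big)(1_{\Gamma\Gamma}\otimes c_{\Gamma\Gamma,X}\otimes1_Y)(\Delta_4\otimes1_{XY}).$$
Since $c_{\Gamma,X'}(1_\Gamma\otimes\bar s)=(\bar s\otimes1_\Gamma)c_{\Gamma,\Gamma X}$, the morphism $(s'\otimes t')(s\otimes t)$ is represented by the same expression with $(1\otimes c_{\Gamma,\Gamma}\otimes1)\Delta_4$ in place of $\Delta_4$. The two agree by cocommutativity.

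Because the $R_g$ are coalgebra automorphisms, (1) defines an action of $G$ on $\mathcal K$ by strict monoidal automorphisms. It fixes all objects and all constants, in particular $c$.

The **Galois extension** $\mathcal D=\mathcal C\rtimes\mathcal S$ is the idempotent completion of $\mathcal K$. Its objects are the pairs $(X,p)$ with $p=p^2\in\operatorname{End}_{\mathcal K}(X)$. Its morphisms $(X,p)\to(X',p')$ are the morphisms $s$ of $\mathcal K$ with $s=p'sp$, and the identity of $(X,p)$ is $p$. Finally,
$$(X,p)\otimes(Y,q)=(XY,p\otimes q),\qquad {}^g(X,p)=(X,{}^gp).$$
This is the definition in [M2], where $g$ is identified with the automorphism $R_g^{-1}$ of $\Gamma$.

## 3. Proof of Theorem 1

### Three facts about $\mathcal K$

For $V\in\operatorname{Rep}G$, $a\in V$ and $\varphi\in V^*$, let $\hat a:I\to V$ and $\hat\varphi:V\to I$ be the morphisms of $\mathcal K$ represented by
$$[x]\mapsto xa,\qquad [x]\otimes w\mapsto\varphi(x^{-1}w).$$
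Formula (1) gives, for dual bases $(a_i)$ and $(\varphi_i)$,
$$\hat\varphi\,\hat a=\varphi(a)1_I,\qquad \sum_i\hat a_i\hat\varphi_i=1_V,\qquad {}^g\hat a=\widehat{ga}.\tag{3}$$
So in $\mathcal K$ the object $V$ is a direct sum of copies of $I$, with injections $\hat a_i$. For $V=\Gamma$ write $v_g=\widehat{[g]}$ and $v=v_e$. Then $v_g={}^gv$ is represented by $R_g$, and we have the first fact.

**(F1)** *Every morphism $X\to\Gamma Y$ of $\mathcal K$ is uniquely of the form $\sum_g v_g\otimes f_g$ with $f_g:X\to Y$.*

**(F2)** *For $t:Y\to Y'$ in $\mathcal K$ we have ${}^gt=\bar t\,(v_g\otimes1_Y)$, where $\bar t$ is regarded as a constant.*

Indeed, by (2) both sides are represented by $\bar t\,(R_g\otimes1_Y)$.

**(F3)** *For $s:X\to X'$ in $\mathcal K$ we have $c_{X',Y}(s\otimes1_Y)=(1_Y\otimes s)\,c_{X,Y}$.*

Indeed, by (2) and the hexagon, the two sides are represented by $c_{X',Y}(\bar s\otimes1_Y)$ and $(1_Y\otimes\bar s)\,c_{\Gamma X,Y}$. These agree by naturality of $c$ in $\mathcal C$.

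### The key lemma

**Definition.** A morphism $s:X\to X'$ of $\mathcal K$ *has degree $g$* if
$$c_{X',Y'}(s\otimes t)=({}^gt\otimes s)\,c_{X,Y}\qquad\text{for every }t:Y\to Y'\text{ in }\mathcal K.\tag{4}$$
Let $J_g$ be the class of morphisms of degree $g$.

**Lemma 3.** *Every morphism $s:X\to X'$ of $\mathcal K$ is uniquely a sum $\sum_g s_g$ with $s_g\in J_g$.*

*Proof.* Using (F1), define $s_g:X\to X'$ by
$$c_{X',\Gamma}(s\otimes v)=\sum_g v_g\otimes s_g.\tag{5}$$
Any decomposition as in the lemma satisfies (5), by (4) with $t=v$. This proves uniqueness.

For every $t:Y\to Y'$, the hexagon and (5) give
$$c_{X',\Gamma Y'}(s\otimes v\otimes t)=\sum_g v_g\otimes\big[c_{X',Y'}(s_g\otimes t)\big].\tag{6}$$
Take (6) with $1_Y$ in place of $t$, and compose on the left with the constant $\bar t\otimes1_{X'}$. Use naturality of $c$ for constants and (F2) on the left side, and (F2) and (F3) on the right side. The result is
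$$c_{X',Y'}(s\otimes t)=\sum_g({}^gt\otimes s_g)\,c_{X,Y}.\tag{7}$$

For $t=1_I$, this says that $s=\sum_g s_g$. With $v\otimes t$ in place of $t$, it says that the left side of (6) equals $\sum_g v_g\otimes\big[({}^gt\otimes s_g)\,c_{X,Y}\big]$. Comparing coefficients of $v_g$ with (6) shows that $s_g\in J_g$. ∎

### The axioms

The definition of degree has three formal consequences.

**(i)** *A composite with a factor in $J_g$ lies in $J_g$.* Compose (4) with $1\otimes r$ on the left, or with $r\otimes1$ on the right, and use (F3).

**(ii)** *$1_I\in J_e$ and $J_g\otimes J_h\subset J_{gh}$.* The first claim holds since $c_{I,Y}=1$. For $s\in J_g$ and $r\in J_h$, two applications of (4) give
$$(c\otimes1)(1\otimes c)(s\otimes r\otimes t)=(c\otimes1)(s\otimes{}^ht\otimes r)(1\otimes c)=({}^{gh}t\otimes s\otimes r)(c\otimes1)(1\otimes c).$$
By the hexagon, this says that $s\otimes r\in J_{gh}$.

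**(iii)** *${}^hJ_g\subset J_{hgh^{-1}}$.* Apply $h$ to (4), then replace $t$ by ${}^{h^{-1}}t$.

Let $\mathcal D_g$ consist of the objects $(X,p)$ with $p\in J_g$. It is closed under isomorphism by (i). Axiom **(C2)** follows from (ii) and (iii).

For $g\ne h$, Lemma 3 gives $J_g\cap J_h=0$. By (i), a morphism $s=p'sp$ from $\mathcal D_g$ to $\mathcal D_h$ is therefore zero. Likewise, the components of any idempotent $p$ satisfy $p_gp_h=0$ for $g\neq h$. Hence $\sum_g p_g=p^2=\sum_g p_g^2$, and uniqueness gives $p_g^2=p_g$. Thus $(X,p)=\bigoplus_g(X,p_g)$, which proves **(C1)**.

For $A=(X,p)\in\mathcal D_g$ and $B=(Y,q)$, define
$$b_{A,B}=c_{X,Y}(p\otimes q)=({}^gq\otimes p)\,c_{X,Y}.\tag{8}$$
The two expressions agree by (4). So $b_{A,B}$ is a morphism $AB\to{}^gB\,A$, with inverse $(p\otimes q)\,c_{X,Y}^{-1}$.

Every morphism of $\mathcal D_g$ lies in $J_g$ by (i), so the first identity of **(C3)** is (4). The second holds because $G$ fixes $c$.

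Finally, let $C=(Z,r)$. Use (4) to move all idempotents to the right in the two identities of **(C4)**. They become the two hexagon identities of $c$, composed on the right with $p\otimes q\otimes r$. This proves Theorem 1. ∎

**Remark.** This is the same structure as in [M2]. The action and formula (8) are the same. To define the degree of a simple object $A=(X,p)$, Müger writes the inverse double braiding on $\Gamma\otimes A$ as $\partial'\otimes1_A$ and takes the representative of $\partial'v$. If $p\in J_g$, then (F3) and (4) give $c_{X,\Gamma}c_{\Gamma,X}(v_{g^{-1}}\otimes p)=v\otimes p$. His degree is therefore $R_g^{-1}$, which is the element $g$ in his notation.

## 4. Proof of Theorem 2

Let $\eta:I\to\Gamma$ be the morphism of $\mathcal C$ with $\eta(1)=|G|^{-1}\sum_x[x]$. Since $\varepsilon\eta=1$, the functor $\mathcal C\to\mathcal K$ is faithful.

Write $1_X=\sum_gP^X_g$ as in Lemma 3. The $P_g^X$ are orthogonal idempotents, and $p=pP_g^X=P_g^Xp$ whenever $(X,p)\in\mathcal D_g$. Hence
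$$H:=\{g:\mathcal D_g\ne0\}=\{g:P_g^X\neq0\text{ for some }X\}.$$

**Lemma 4.** *An object $X\in\mathcal C$ centralizes $V\in\operatorname{Rep}G$ if and only if every $g$ with $P_g^X\ne0$ acts trivially on $V$.*

*Proof.* For $a\in V$, equations (3), (4) and (F3) give
$$c_{V,X}c_{X,V}(P_g^X\otimes\hat a)=c_{V,X}(\widehat{ga}\otimes P_g^X)=P_g^X\otimes\widehat{ga}.$$
By (3), a morphism out of $XV$ is determined by its composites with all the $P_g^X\otimes\hat a$. So the double braiding is the identity exactly when $P_g^X\otimes\widehat{ga}=P_g^X\otimes\hat a$ for all $g$ and $a$. Composing with the morphisms $1_X\otimes\hat\varphi$ shows that this equality means $P_g^X=0$ or $ga=a$. ∎

**Lemma 5.** *$H$ is a normal subgroup of $G$.*

*Proof.* By (C2), $H$ contains $e$ and is stable under conjugation. As $G$ is finite, it remains to show that $H$ is closed under products. For this it suffices to show that $p\otimes q\ne0$ for nonzero objects $(X,p)$ and $(Y,q)$.

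Put $f=\mathrm{ev}_X(1_{X^*}\otimes p):X^*X\to I$. It is nonzero, because $p=(1_X\otimes f)(\mathrm{coev}_X\otimes1_X)$. Since $\mathcal C$ is semisimple and $I$ is simple, $\bar f$ has a right inverse $u$ in $\mathcal C$. Expand $u=\sum_gv_g\otimes u_g$ by (F1). Then (F2) gives
$$1_I=\bar fu=\sum_g{}^gf\,u_g.$$
Now $\operatorname{End}_{\mathcal K}(I)=\operatorname{Hom}_G(\Gamma,k)=k$, so some term is a nonzero scalar. Applying $g^{-1}$ to that term and rescaling gives a morphism $r$ with $fr=1_I$. Therefore
$$q=(f\otimes q)(r\otimes1_Y)=(\mathrm{ev}_X\otimes1_Y)(1_{X^*}\otimes p\otimes q)(r\otimes1_Y),$$
and $p\otimes q\ne0$. ∎

*Proof of Theorem 2(a).* By Lemma 4, $\mathcal S\cap Z_2(\mathcal C)$ consists exactly of the representations on which $H$ acts trivially. Thus $H\subset N$. By Lemma 5, $k[G/H]$ is one of these representations and has kernel $H$. Thus $N\subset H$. The last assertion of (a) follows from the definition of $N$. ∎

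*Proof of Theorem 2(b).* Since $\Gamma$ is a faithful representation, Lemma 4 shows that $X\in\mathcal S'$ if and only if $1_X\in J_e$. By (i), $\mathcal S'\rtimes\mathcal S$ is then a full subcategory of $\mathcal D_e$.

Conversely, let $(X,p)\in\mathcal D_e$ and put $P=P_e^X$. By (iii) and uniqueness in Lemma 3, $P$ is fixed by $G$. Since $|G|^{-1}\sum_gR_g=\eta\varepsilon$, averaging gives $\bar P=\bar P(\eta\varepsilon\otimes1_X)$, so $P$ is constant. By faithfulness it is an idempotent of $\mathcal C$.

Split it in $\mathcal C$ as $P=ij$, with $i:W\to X$ and $ji=1_W$. Then $1_W=jPi\in J_e$, so $W\in\mathcal S'$. The morphisms $jp$ and $pi$ are mutually inverse isomorphisms between $(X,p)$ and the object $(W,jpi)$ of $\mathcal S'\rtimes\mathcal S$. ∎
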